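\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\BH}{BH}
\DeclareMathOperator{\erf}{erf}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\lo}{\underline p}
\newcommand{\up}{\overline p}
\newcommand{\cC}{\mathcal C}

\title{The Minimal Effort of Reproducible Multiple Monte Carlo Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $m$ hypotheses are tested by Monte Carlo simulation, two users of the same method and the same data may report different lists of discoveries. We determine how much simulation it takes to prevent this in the two-groups model. Every method that does better than guessing needs order $m^2$ draws, whatever multiplicity correction it uses and however it allocates draws sequentially. For methods that are asymptotically as good as the Benjamini--Hochberg procedure we find the constant. With at most $T$ draws, two users disagree with probability at least $(1-o(1))\erf(\Lambda/\sqrt T)$. Here $\Lambda=mf(t)\sqrt{t(1-t)}$, $t$ is the limiting threshold and $f$ is the density of the $p$-values. A sequential implementation of the exact Benjamini--Hochberg procedure attains this bound whenever the bound tends to zero. An equally sharp result holds under a uniform bound on the resampling risk. The argument also settles, up to logarithmic factors, the sample complexity of the replicable $N$-coin problem with adaptive sampling.
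\end{abstract}

\section{Introduction}

Consider $m$ hypotheses whose $p$-values $p=(p_1,\dots,p_m)$ are determined by the data but can only be approached by simulation. A \emph{draw} for hypothesis $i$ generates one replicate of its test statistic and records whether it is at least as extreme as the observed value. A draw is thus a Bernoulli variable with parameter $p_i$. An algorithm decides step by step which hypothesis receives the next draw. After a total of $\tau$ draws it reports a list $\hat D\subseteq\{1,\dots,m\}$ of rejected hypotheses.

The first law of applied statistics of \cite{gleser} asks that the conclusion should not depend on who runs the method. Let $\hat D'$ be the list of a second user who has the same data and makes independent draws. The law is violated with probability $\rho_0$, where
$$
\rho_k=\Prob(|\hat D\triangle\hat D'|>k),\qquad k=0,1,2,\dots
$$
How many draws are needed to make $\rho_0$ small?

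For a method that compares each $p_i$ with a threshold there is a simple heuristic. Some $p$-value lies within about $1/m$ of the threshold, and deciding on it takes about $m^2$ draws. Treating all hypotheses alike therefore costs $m^3$ draws, and sequential allocation reduces this to $m^2$. But the first law does not prescribe a threshold rule. The decisions can be coupled so that borderline cases become rare, and this also reduces $m^3$ to about $m^2$, without any sequential allocation \citep{karbasi,hopkins}. If the two savings could be combined, reproducibility would cost a roughly constant number of draws per hypothesis.

In this article we show that they cannot be combined. Every informative algorithm satisfies
$$
(k+\rho_k)\E(\tau)\geq c\,m^2 .
$$
For algorithms that match the error rates of the procedure of \cite{bh}, abbreviated BH, and use at most $T$ draws, we prove
$$
\rho_0\geq(1-o(1))\erf\left(\frac{mf(t)\sqrt{t(1-t)}}{\sqrt T}\right),
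$$
with $f$ and $t$ as in the abstract. We give an implementation of BH that attains equality as $T/m^2\to\infty$. So no procedure of the same statistical quality is cheaper to reproduce than BH, even in the leading constant.

For one hypothesis, \cite{gandy} constructed an open-ended algorithm whose resampling risk, the probability of deciding differently from the ideal test, is uniformly bounded. He also observed that such a guarantee forces an infinite expected effort when $p$ is random. \cite{gh14,gh16} extended the guarantee to multiple testing, and \cite{hahn} studied when the expected effort of such algorithms is finite. Our algorithm refines that of \cite{gh14}.

\cite{zhang} recover the list that BH would give with $n$ draws per hypothesis, using about $m\sqrt n$ draws. They show that this is optimal for that target up to logarithmic factors. \cite{fischer} control the false discovery rate with few draws, but do not aim at agreement between runs. Our lower bounds do not fix a target list.

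In computer science, agreement between runs is called replicability \citep{ilps}. \cite{hopkins} used isoperimetry to prove a nearly quadratic lower bound for testing many coins, confirming a conjecture of \cite{karbasi}; see also \cite{bun23}. As they point out, their bound requires the number of draws for each coin to be fixed in advance. We remove this restriction. \cite{banihashem} treat a different kind of adaptivity, in which an adversary chooses the tasks. \cite{chen} study bias estimation under the requirement that the output belong to a short list of candidates.

Section \ref{sec:main} defines the algorithm and states the results. Section \ref{sec:remarks} discusses the method of proof, some consequences and the limits of the results. Section \ref{sec:appl} gives two applications. The proofs of the theorems are in the appendix.

\section{The Algorithm and Key Results}
\label{sec:main}

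We use the two-groups model. The pairs $(H_i,p_i)$ are independent. With probability $\pi_0\in(0,1)$ we have $H_i=0$ and $p_i$ is uniform. With probability $\pi_1=1-\pi_0$ we have $H_i=1$ and $p_i$ has density $g$ and distribution function $G$. The marginal density is $f=\pi_0+\pi_1g$, with distribution function $F$. Put $\sigma(x)=\sqrt{x(1-x)}$.

Given $(H_i,p_i)_{i\le m}$, all draws are independent. Algorithms may be randomized and may know the model. The two users may even share a random seed, provided that their draws are independent.

We measure how informative a list is by its average true and false positive rates,
$$
\mathrm{TP}=\frac1m\sum_{i=1}^m\Prob(i\in\hat D\mid H_i=1),\qquad
\mathrm{FP}=\frac1m\sum_{i=1}^m\Prob(i\in\hat D\mid H_i=0).
$$
Guessing gives $\mathrm{TP}=\mathrm{FP}$. Suppose that $G$ is not uniform, and let
$$
\kappa=\inf_{0<x<1}\frac{\sigma(x)f(x)}{|G(x)-x|}.
$$
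This constant is positive if, for example, $G(x)=O(\sqrt x)$ as $x\to0$ and $g$ is bounded near $1$. That covers normal shift alternatives.

\begin{theorem}
\label{th:general}
For any algorithm with $\E(\tau)<\infty$ and any $k\geq0$, let
$$
b_k=\frac{\kappa^2m^2}{4}\Bigl(\mathrm{TP}-\mathrm{FP}-2\rho_k-(m\pi_0\pi_1)^{-1/2}\Bigr)_+^2 .
$$
Then $(k+\rho_k)\E(\tau)\geq b_k$. If $\tau\leq T$ for a constant $T$, then also $\rho_0^2\,T\geq b_0$.
\end{theorem}

To obtain exact constants, fix a level $\alpha\in(0,1)$ and the critical values $a_\nu=\alpha\nu/m$. For $x\in\mathbb R^m$ let
$$
R(x)=\max\bigl\{\nu\in\{0,\dots,m\}:\#\{i:x_i\leq a_\nu\}\geq\nu\bigr\},\qquad
\BH(x)=\{i:x_i\leq a_{R(x)}\}.
$$
We make the following standard assumption.
\begin{itemize}
\item[(A)] The density $g$ is continuous and strictly decreasing on $(0,1]$, and $f(0+)>1/\alpha$.
\end{itemize}
Then $F(t)=t/\alpha$ has a unique solution $t\in(0,\alpha)$. As $m\to\infty$, the list $\BH(p)$ has $\mathrm{FP}\to t$ and $\mathrm{TP}\to G(t)$ \citep{gw}. We call a sequence of lists \emph{competitive} if
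$$
\mathrm{FP}\leq t+o(1)\quad\text{and}\quad\mathrm{TP}\geq G(t)-o(1).
$$
Let
$$
\Lambda=mf(t)\sigma(t).
$$
Write $Z$ for a standard normal variable, $\Phi$ and $\varphi$ for its distribution function and density, and $\erf(x)=2\Phi(\sqrt2x)-1$.

An \emph{ideal procedure} is any measurable map $D$ from $[0,1]^m$ to lists. An algorithm has \emph{resampling risk at most $\epsilon$} relative to $D$ if, for every $p\in[0,1]^m$, it reports a list other than $D(p)$ with probability at most $\epsilon$. In this definition the algorithm may run forever or stop without a report.

\begin{theorem}
\label{th:sharp}
Assume (A), let $m\to\infty$, and let $T=T_m$ be any positive integers.
\begin{itemize}
\item[(a)] Competitive algorithms with $\tau\leq T$ satisfy
$$\rho_0\geq(1-o(1))\erf(\Lambda/\sqrt T).$$
\item[(b)] Fix $\epsilon\in(0,1/2)$ and let $z=\Phi^{-1}(1-\epsilon)$. Algorithms with resampling risk at most $\epsilon$ relative to competitive ideal procedures $D$ satisfy
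$$
\Prob\bigl(D(p)\text{ is not reported within $T$ draws}\bigr)\geq(1-o(1))\Bigl(1-\E e^{-2\Lambda(Z+z)_+/\sqrt T}\Bigr).
$$
\end{itemize}
\end{theorem}

We now define an algorithm that attains these bounds. It keeps an interval $[\lo_i,\up_i]$ for each $p_i$, initially $[0,1]$. Let $R^-=R(\up)$ and $R^+=R(\lo)$. Hypothesis $i$ is \emph{active} if
\begin{equation}
\label{eq:active}
\lo_i\leq a_\nu<\up_i\quad\text{for some $\nu$ with }\max(1,R^-)\leq\nu\leq R^+ .
\end{equation}
If $\lo\leq x\leq\up$, then $R^-\leq R(x)\leq R^+$. Hence $\BH(x)$ is determined by comparing the $x_i$ with the critical values in (\ref{eq:active}), and only the comparisons for active hypotheses are in doubt.

The parameters are a number of rounds $L$, an error bound $\beta\in(0,1/2]$ and two budgets $T_1,T_2$. The error spent in round $j$ is
$$\delta_j=\tfrac12\beta\,4^{j-L},\qquad j=1,\dots,L .$$
\begin{enumerate}
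\item In round $j$, let $n_j$ be the number of active hypotheses. For each of them make $\lceil2\cdot4^j\log(2n_j/\delta_j)\rceil$ new draws. Intersect its interval with the interval of length $2^{-j}$ centred at the mean of these draws. Give up if an interval becomes empty or if the rounds would need more than $T_1$ draws in total.
\item If no hypothesis is active after round $L$, report $\BH(\up)$.
\item If exactly one hypothesis $i$ is active, and (\ref{eq:active}) holds for exactly one critical value $a$, make $T_2$ new draws for $i$ and apply a final test. Report $\BH(\lo)$ if the test decides $p_i\leq a$, and $\BH(\up)$ if it decides $p_i>a$.
\item In all other cases give up.
\end{enumerate}
There are two versions. In the \emph{plain} version, the final test compares the mean of its draws with $a$, and giving up means reporting the empty list. In the \emph{safe} version, the final test consists of the two exact one-sided binomial tests of $p_i=a$, each at level $\epsilon-\beta$. The safe version gives up if neither test rejects, and giving up means reporting nothing.

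\begin{theorem}
\label{th:upper}
Assume (A). In (a) and (b), let $m\to\infty$ and $T/m^2\to\infty$. The parameters can be chosen so that the following hold.
\begin{itemize}
\item[(a)] The plain version has $\tau\leq T$, $\Prob(\hat D=\BH(p))\to1$ and
$$\rho_0=(1+o(1))\frac{2\Lambda}{\sqrt{\pi T}} .$$
\item[(b)] For fixed $\epsilon\in(0,1/2)$, the safe version has $\tau\leq T$, resampling risk at most $\epsilon$ relative to $\BH$, and
$$\Prob\bigl(\BH(p)\text{ is not reported}\bigr)=(1+o(1))\frac{2\Lambda\E(Z+z)_+}{\sqrt T}.$$
\item[(c)] For any $m\geq2$ and $\rho\in(0,1)$, the plain version without step 3 has $\Prob(\hat D\neq\BH(p))\leq\rho/2$, hence $\rho_0\leq\rho$, and $\E(\tau)\leq Cm^2/\rho$. The constant $C$ depends only on $F$ and $\alpha$.
\end{itemize}
In (a) and (b) the parameters depend only on $m$ and $T$.
\end{theorem}

Parts (a) and (b) match Theorem \ref{th:sharp}, including the constants. Part (c) matches the order in Theorem \ref{th:general} for $k=0$.

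\section{Remarks}
\label{sec:remarks}

\subsection{The Method of Proof}

Let $u_A(p)$ be the probability of reporting the list $A$. An informative list must respond to each of the $p_i$. By integration by parts, this makes the sums $\sum_i\sigma(p_i)|\partial_iu_A|$ large, of order $m$ on average. On the other hand, such a sum is the derivative in a direction that moves all $p$-values at once. In that direction every draw carries the same Fisher information, so the choice of the hypothesis to sample is irrelevant and the sum is at most of order $\sqrt T$.

Both steps have precedents. The first underlies the van Trees inequality \citep{gill} and the fingerprinting lemma \citep{bsu}. The second is the argument of \cite{os} for decision trees. Its Gaussian form, a gradient bound for $\Phi^{-1}(u_A)$, is familiar from randomized smoothing \citep{salman}. To get the exact constants we apply the two steps to the level sets of all the functions $u_A$ together. This gives a differential inequality for the number of lists whose probability exceeds a given value.

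\subsection{Expected Effort Under a Uniform Bound}

Let $\kappa>0$, and let $D$ be any ideal procedure with $\mathrm{TP}>\mathrm{FP}$. Suppose that an algorithm reports a list almost surely and has resampling risk at most $\epsilon<1/2$ relative to $D$. Then $\E(\tau)=\infty$.

Indeed, suppose otherwise and take the most frequent list in $n$ runs. Its expected effort is linear in $n$, and it differs from $D(p)$ with a probability that is exponentially small in $n$. Apply (\ref{eq:key1}) in the appendix with $k=0$ and with $\psi$ as in the proof of Theorem \ref{th:general}. The right side tends to $0$, while the left side tends to $2\kappa m(\mathrm{TP}-\mathrm{FP})>0$. So the infinite expected effort found by \cite{gandy} cannot be avoided by changing the ideal procedure.

\subsection{Lists That Nearly Agree}

By Theorem \ref{th:general}, tolerating $k$ differences saves at most a factor of order $k$. For fixed $\rho\in(0,1)$ and large $k\leq m$, this is sharp up to a factor $\log k$.

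To see this, run only step 1, with $\beta=\rho/8$ and with $m2^{-L}$ a small multiple of $\rho k$, and report $\BH(\up)$. Take $T_1$ to be $8/\rho$ times the bound in (\ref{eq:cost}), which is $O(m^2\log(k)/k)$. Except with probability $\rho/4$, all rounds are completed with correct intervals. The report then omits at most $R(p-2^{-L})-R(p+2^{-L})$ elements of $\BH(p)$ and adds none, by Lemma \ref{le:rounds}. Lemma \ref{le:bh} and Markov's inequality give $\rho_k\leq\rho$.

\subsection{Scope}

The lower bounds concern algorithms that learn about $p$ only through independent draws. They do not rule out gains from special structure, such as an analytic formula or a useful coupling of the draws for different hypotheses. Theorem \ref{th:upper} does not need independence between the draws for different hypotheses within a round, so one permutation may serve all active hypotheses.

Two constants are not determined here. One is the best constant for the expected effort. The other is the best value of $\rho_0$ when $T/m^2$ has a finite positive limit. We do not claim that the bounds of Theorem \ref{th:sharp} are attained in that range.

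\section{Applications}
\label{sec:appl}

\subsection{A Normal Shift Model}

Take one-sided normal tests with shift $3$, $\pi_0=0.9$ and $\alpha=0.1$. Then $t\approx0.0079$, $f(t)\approx2.44$ and $\Lambda\approx0.217m$. For $m=10{,}000$ there are about $790$ discoveries. We evaluate the asymptotic formulas at this $m$, ignoring their error terms.

With $10^7$ draws, or $1{,}000$ per hypothesis on average, two users of any competitive method agree with probability at most about $0.33$. Agreement with probability $0.95$ needs about $2.4\cdot10^9$ draws. For $m=10^6$ it needs about $2.4\cdot10^{13}$.

\subsection{Replicable Testing of Many Coins}

The $N$-coin problem, with $N=m$, is as follows. For given $0\leq a<b\leq1$ and every $p\in[0,1]^m$, the list must with probability at least $1-\delta$ contain all $i$ with $p_i\leq a$ and no $i$ with $p_i\geq b$. An algorithm is \emph{$\rho$-replicable} if, for every $p$, two runs with a shared seed and independent draws agree with probability at least $1-\rho$.

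\begin{corollary}
\label{co:coins}
Let $\rho>0$, $\delta+\rho<1/2$ and $\ell=\int_a^b dx/\sigma(x)$. Every $\rho$-replicable algorithm for this problem, however it allocates its draws, satisfies
$$
\sup_p\E(\tau\mid p)\geq\frac{(1-2\delta-2\rho)^2m^2}{4\ell^2\rho}.
$$
If $\tau\leq T$, then $T\geq(1-2\delta-2\rho)^2m^2/(16\ell^2\rho^2)$.
\end{corollary}

For $b\leq1/2$ we have $\ell^2\leq8(b-a)^2/b$. The second bound is then at least of order $m^2b/\{(b-a)^2\rho^2\}$. The adaptive algorithm of \cite{hopkins} uses this many draws up to logarithmic factors, so it is optimal up to those factors.

\section{Conclusions}

Reproducing a list of discoveries by Monte Carlo simulation costs order $m^2$ draws. Neither a different multiplicity correction nor a different sequential allocation can reduce this order. When a high probability of agreement is required, the exact Benjamini--Hochberg list can be computed with asymptotically the smallest budget possible for any method of the same statistical quality. This remains true if the resampling risk has to be uniformly bounded.

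\appendix
\section{Proofs}

We write $\Prob_p$ and $\E_p$ for conditioning on $p$ and on the shared seed, if there is one. The symbols $\Prob$ and $\E$ average over everything. Let $\partial_i=\partial/\partial p_i$ and $\sigma_i=\sigma(p_i)$. If hypothesis $i$ receives $\tau_i$ draws with sum $S_i$, put $Y_i=(S_i-\tau_ip_i)/\sigma_i$, and $Y_i=0$ if $\sigma_i=0$.

The first lemma bounds the sensitivity of an algorithm to $p$.

\begin{lemma}
\label{le:sens}
Suppose that $\tau\leq T$.
\begin{itemize}
\item[(i)] If $X$ is a bounded function of the run, then $\E_pX$ is a polynomial in $p$ and $\sigma_i\partial_i\E_pX=\E_p(XY_i)$.
\item[(ii)] For fixed signs $e_i$, the sum $\sum_ie_iY_i$ has mean $0$ and second moment at most $\E_p\tau$. Also $\sum_i\E_pY_i^2\leq\E_p\tau$.
\item[(iii)] Let $u(p)$ be the probability of an event determined by the run. Then
$$\sum_i\sigma_i|\partial_iu|\leq\sqrt{Tu(1-u)}.$$
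\item[(iv)] For compact $K\subset(0,1)$ there are $\eta_T\to0$, depending only on $K$ and $T$, such that
$$\sum_{i:p_i\in K}\sigma_i|\partial_iu|\leq\sqrt T\,\bigl\{\varphi(\Phi^{-1}(u))+\eta_T\bigr\}\qquad\text{whenever }0<u<1.$$
\end{itemize}
\end{lemma}

\begin{proof}
The probability of a sequence of choices and outcomes is $\prod_ip_i^{S_i}(1-p_i)^{\tau_i-S_i}$ times a factor free of $p$. There are finitely many such sequences, which gives (i). Each draw adds to $\sum_ie_iY_i$, and to one of the $Y_i$, a martingale difference with conditional variance at most $1$. This gives (ii).

Let $X$ be the indicator of the event and $e_i\in\{-1,1\}$ the sign of $\partial_iu$. Then $\sum_i\sigma_i|\partial_iu|=\E_p\{(X-u)\sum_ie_iY_i\}$, and the Cauchy--Schwarz inequality gives (iii).

For (iv), start from $\sum_{i:p_i\in K}e_iY_i$. At each of the $T$ steps at which no hypothesis with $p_i\in K$ is sampled, add an independent random sign. Call the result $\sqrt TM$. The left side of (iv) equals $\sqrt T\E_p(XM)$. The $T$ increments have conditional variance exactly $1$ and are bounded by a constant depending on $K$. For such martingales the Kolmogorov distance between $M$ and $Z$ is $O(T^{-1/2}\log T)$, with a constant depending only on that bound \citep{bolthausen}. Both variables have second moment $1$. Hence the $L^1$ distance between their distribution functions is at most some $\eta_T\to0$. With $y=-\Phi^{-1}(u)$,
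$$
\E_p(XM)\leq\E_p(M-y)_++yu\leq\E(Z-y)_++yu+\eta_T=\varphi(y)+\eta_T .\qedhere
$$
\end{proof}

For the next lemma, let the $p_i$ be independent with any common law $F$ on $[0,1]$, and let $f$ be the density of its absolutely continuous part. Call $\psi\in L^1(F)$ \emph{admissible} if $v(x)=\int_{[0,x]}\psi\,dF$ satisfies $v(1)=0$ and $|v|\leq\sigma f$ almost everywhere. For Lipschitz $h$ on $[0,1]$, Fubini's theorem gives $\int h\psi\,dF=-\int h'v\,dx$. Applied to coordinate $i$, this yields
\begin{equation}
\label{eq:parts}
|\E\{h(p)\psi(p_i)\}|\leq\E\bigl[\sigma_i|\partial_ih(p)|\,\ind{v(p_i)\neq0}\bigr].
\end{equation}
We use this for $h=H(u)$, where $u$ is a polynomial and $H$ is Lipschitz and piecewise smooth. Then $\partial_ih$ is read as $H'(u)\partial_iu$, with $H'=0$ at the kinks.

For a list $A$, let $s_i(A)=1$ if $i\in A$ and $s_i(A)=-1$ otherwise. Put
$$
W_A=\sum_is_i(A)\psi(p_i),\qquad W^*=\sum_i|\psi(p_i)|,\qquad r_k=\Prob_p(|\hat D\triangle\hat D'|>k).
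$$

\begin{lemma}
\label{le:key}
If $\psi$ is admissible and $\E(\tau)<\infty$, then
\begin{equation}
\label{eq:key1}
\E W_{\hat D}-\E(r_kW^*)\leq2(\sqrt k+\sqrt{\rho_k})\sqrt{\E(\tau)} .
\end{equation}
If $\tau\leq T$, then also
\begin{equation}
\label{eq:key2}
\E W_{\hat D}-2\E(r_0W^*)\leq4\rho_0\sqrt T .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\tau$ is bounded. Otherwise, stop after $n$ draws with the empty list and let $n\to\infty$, using dominated convergence.

Let $X=\ind{|\hat D\triangle\hat D'|\leq k}$ and $h_i=\E_p\{s_i(\hat D)X\}$. By (\ref{eq:parts}),
$$
\E W_{\hat D}-\E(r_kW^*)\leq\E(XW_{\hat D})=\sum_i\E\{h_i\psi(p_i)\}\leq\E\sum_i\sigma_i|\partial_ih_i| .
$$
Let $e_i$ be the sign of $\partial_ih_i$, and let $Y_i'$ refer to the second run. Lemma \ref{le:sens}(i), applied to the pair of runs, shows that $\sum_i\sigma_i|\partial_ih_i|$ equals
$$
\E_p\Bigl\{X\sum_ie_is_i(\hat D)Y_i'\Bigr\}+\E_p\Bigl\{X\sum_ie_is_i(\hat D')Y_i\Bigr\}+\E_p\Bigl\{X\sum_ie_i\bigl(s_i(\hat D)-s_i(\hat D')\bigr)Y_i\Bigr\}.
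$$
Given the first run, the sum in the first term has mean $0$ and second moment at most $\E_p\tau$. So $X$ can be replaced by $X-1$, and the term is at most $\sqrt{r_k\E_p\tau}$. The same holds for the second term. When $X=1$, the sum in the third term has at most $k$ nonzero summands. That term is therefore at most $2\sqrt k\,\E_p(\sum_iY_i^2)^{1/2}\leq2\sqrt{k\E_p\tau}$. Taking expectations and using the Cauchy--Schwarz inequality proves (\ref{eq:key1}).

For (\ref{eq:key2}), let $u_A=\Prob_p(\hat D=A)$, $u^*=\max_Au_A$ and $H(u)=(1-4(1-u)^2)_+$. The function $H$ vanishes on $[0,1/2]$. For $u>1/2$,
$$
2u-1\leq H(u)\leq1\quad\text{and}\quad H'(u)\sqrt{u(1-u)}\leq8u(1-u).
$$
At most one list has $u_A>1/2$, and $r_0\geq2u^*(1-u^*)$. So (\ref{eq:parts}) and Lemma \ref{le:sens}(iii) give
$$\sum_A\E\{H(u_A)W_A\}\leq4\rho_0\sqrt T.$$
Moreover $\sum_A|u_A-H(u_A)|\leq2(1-u^*)\leq2r_0$. Since $\E W_{\hat D}=\sum_A\E(u_AW_A)$ and $|W_A|\leq W^*$, inequality (\ref{eq:key2}) follows.
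\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The function $\psi=\kappa(g-1)/f$ has $v(x)=\kappa(G(x)-x)$, so it is admissible. We have $\E W_{\hat D}=2\kappa m(\mathrm{TP}-\mathrm{FP})$ and $\E W^*\leq2\kappa m$. Since $-1/\pi_0\leq(g-1)/f\leq1/\pi_1$ and $\int(g-1)_+=\int(1-g)_+\leq1$, the variance of $W^*$ is at most $\kappa^2m/(\pi_0\pi_1)$. Hence
$$
\E(r_kW^*)\leq\rho_k\E W^*+\E(W^*-\E W^*)_+\leq2\kappa m\rho_k+\kappa\sqrt{m/(\pi_0\pi_1)} .
$$
If $b_k>0$, it follows that $\E W_{\hat D}-2\E(r_kW^*)\geq4\sqrt{b_k}$. Now apply Lemma \ref{le:key} and $\sqrt k+\sqrt{\rho_k}\leq2\sqrt{k+\rho_k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:coins}]
Let $F$ have mass $1/4$ at each of $a$ and $b$, and density $1/(2\ell\sigma)$ on $(a,b)$. Let $\psi(a)=2/\ell$, $\psi(b)=-2/\ell$ and $\psi=0$ elsewhere. Then $\psi$ is admissible and $\E W^*=m/\ell$. A correct list $A$ has $W_A=W^*$, so $\E W_{\hat D}\geq(1-2\delta)m/\ell$. Averaging over the seed first gives $\E(r_0W^*)\leq\rho m/\ell$ and $\rho_0\leq\rho$. Apply Lemma \ref{le:key} with $k=0$.
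\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\tilde D$ be $\hat D$ in (a) and $D(p)$ in (b). In (b) we do not condition on any seed.

\emph{Step 1: a competitive list is close to $D_t=\{i:p_i\leq t\}$.} Let $q(x)=m^{-1}\sum_i\Prob(i\in\tilde D\mid p_i=x)$. As in the Neyman--Pearson lemma,
$$
\int_0^1|\ind{x\leq t}-q(x)|\,|g(x)-g(t)|\,dx=G(t)-\mathrm{TP}-g(t)(t-\mathrm{FP})\leq o(1).
$$
Since $g$ is strictly decreasing, $q(x)\to\ind{x\leq t}$ in measure. Hence $\E|\tilde D\triangle D_t|=o(m)$.

\emph{Step 2: a differential inequality.} Let $u_A(p)$ be the probability that $A$ is reported within $T$ draws. Define
$$
V_m(y)=\E\,\#\{A:u_A>\Phi(y)\},\qquad\lambda_m=2\Lambda/\sqrt T .
$$
The function $V_m$ is non-increasing, and $V_m\leq1/\Phi$. Suppose that $T\to\infty$. Fix $y<y'$, with $y\geq-z$ in (b). We claim that
\begin{equation}
\label{eq:diff}
V_m(y)-V_m(y')\geq\lambda_m\Bigl(\int_y^{y'}V_m(x)\,dx-o(1)\Bigr).
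\end{equation}

Let $K=[t-\eta,t+\eta]\subset(0,1)$ and $c=\min_K\sigma f$. Take $v(x)=c(1-|x-t|/\eta)_+$ and $\psi=v'/f$. Then $\psi$ is bounded and admissible, $W_{D_t}=W^*$ almost surely, and $\E W^*=2cm$. Step 1 and the law of large numbers give $\E|W_{\tilde D}-2cm|=o(m)$.

Let $H(u)=\min\{(\Phi^{-1}(u)-y)_+,\,y'-y\}$, so that $\sum_A\E H(u_A)=\int_y^{y'}V_m$. In (a) we use that $H(u_A)$ is at most a constant multiple of $u_A$. In (b) we use that $H$ is bounded and that $H(u_A)=0$ for $A\neq D(p)$, because then $u_A\leq\epsilon\leq\Phi(y)$. In both cases,
$$
\sum_A\E\{H(u_A)W_A\}=2cm\int_y^{y'}V_m+o(m).
$$
Now $H'(u)=1/\varphi(\Phi^{-1}(u))$ on $(\Phi(y),\Phi(y'))$, where it is bounded, and $H'=0$ elsewhere. By (\ref{eq:parts}) and Lemma \ref{le:sens}(iv), the left side is at most $(1+o(1))\sqrt T\{V_m(y)-V_m(y')\}$. The integrals $\int_y^{y'}V_m$ are bounded in $m$, and $c\to\sigma(t)f(t)$ as $\eta\to0$. This proves (\ref{eq:diff}).

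\emph{Step 3: passing to a limit.} It suffices to treat subsequences along which $\lambda_m\to\lambda\in[0,\infty]$. The case $\lambda=\infty$ follows from the case of arbitrarily large finite $\lambda$ by increasing $T$. So let $\lambda<\infty$, which implies $T\to\infty$. By Helly's theorem we may assume that $V_m\to V$ pointwise. Then (\ref{eq:diff}) gives $V(y)\geq\{1+\lambda(y'-y)\}V(y')$. Subdividing $[y,y']$ shows that
\begin{equation}
\label{eq:mono}
e^{\lambda y}V(y)\text{ is non-increasing},
\end{equation}
on $\mathbb R$ in (a) and on $[-z,\infty)$ in (b).

\emph{Step 4: part (a).} We have $\int V_m\varphi=\E\sum_Au_A=1$, so $\int V\varphi\leq1$ by Fatou's lemma. By dominated convergence,
$$
1-\rho_0=\E\sum_Au_A^2=\int2\Phi V_m\varphi\;\longrightarrow\;\int2\Phi V\varphi .
$$
Suppose that $\lambda>0$. Write $V(y)\varphi(y)=e^{\lambda y+\lambda^2/2}V(y)\cdot\varphi(y+\lambda)$. By (\ref{eq:mono}) the first factor is non-increasing, while $\Phi$ is increasing. Chebyshev's association inequality for the law of $Z-\lambda$ gives
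$$
\int2\Phi V\varphi\leq2\E\Phi(Z-\lambda)\int V\varphi\leq2\Phi(-\lambda/\sqrt2)=1-\erf(\lambda/2).
$$

Suppose that $\lambda=0$. We may assume that $\rho_0\to0$. Then $\max_Au_A\to1$ in probability, so $V\geq1$. By (\ref{eq:diff}), $\liminf\{V_m(y)-V_m(y')\}/\lambda_m\geq y'-y$. Since $\rho_0=\E\sum_Au_A(1-u_A)$, lower Riemann sums give
$$
\liminf\rho_0/\lambda_m\geq\int\Phi(1-\Phi)=1/\sqrt\pi .
$$
This is the claim, because $\erf(\lambda_m/2)\sim\lambda_m/\sqrt\pi$.

\emph{Step 5: part (b).} For $y\geq-z$ we have $V_m(y)=\Prob(u_{D(p)}>\Phi(y))\leq1$. The probability in question is
$$
1-\E u_{D(p)}\geq\int_{-z}^\infty(1-V_m)\varphi .
$$
If $\lambda>0$, then (\ref{eq:mono}) gives $V(y)\leq e^{-\lambda(y+z)}$, and the claim follows. If $\lambda=0$, we may assume that $\E u_{D(p)}\to1$, so that $V=1$ on $[-z,\infty)$. Then (\ref{eq:diff}) gives $1-V_m(y)\geq\lambda_m(y+z-o(1))$. By Fatou's lemma the integral is at least $(1-o(1))\lambda_m\E(Z+z)_+$, which implies the claim.
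\end{proof}

Two more lemmas are needed for Theorem \ref{th:upper}. From now on (A) holds, and $C$ and $c$ denote positive constants that may change from line to line. For $w>0$, let $p\pm w$ denote $p$ with every coordinate shifted by $\pm w$, and put
$$
\cC(w)=\bigl\{i:|p_i-a_\nu|\leq w\text{ for some $\nu\geq1$ with }R(p+w)\leq\nu\leq R(p-w)\bigr\}.
$$
Let $t_i$ be the value of $a_{R(p)}$ after $p_i$ is replaced by $0$. It is independent of $p_i$, and $t_i\geq\alpha/m$.

\begin{lemma}
\label{le:bh}
There is a constant $C$ such that for all $m\geq2$ and $w>0$,
$$
\E|\cC(w)|\leq Cmw,\qquad\E\{|\cC(w)|(|\cC(w)|-1)\}\leq C(mw)^2,
$$
and $\E\{R(p-w)-R(p+w)\}\leq C(1+mw)$. For each $\eta>0$, $\Prob(|t_i-t|>\eta)$ is exponentially small in $m$.
\end{lemma}

\begin{proof}
Strict concavity of $F$ gives $tf(t)<F(t)$. Take any $\eta>0$ so small that $2\eta<t$, $t+\eta<\alpha$ and
$$\gamma=(t+\eta)f(t-2\eta)/F(t-\eta)<1.$$
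The moment bounds are trivial when $w$ exceeds a constant. So assume $w\leq w_0$, where $w_0\leq\eta$ is small.

Let $N(x)=\#\{i\geq3:p_i\leq x\}$. With $\nu$ ranging over $\{0,\dots,m\}$, define
$$
K^-=\max\{\nu:N(a_\nu-w)\geq\nu\},\qquad K^+=\max\{\nu:N(a_\nu+w)+2\geq\nu\}.
$$
Whatever the values of $p_1$ and $p_2$, we have $K^-\leq R(p+w)\leq R(p)\leq R(p-w)\leq K^+$. Let $\Omega$ be the event that $t-\eta\leq a_{K^-}\leq a_{K^+}\leq t+\eta$. The function $F(x)-x/\alpha$ is positive on $(0,t)$ and negative on $(t,1]$. For small $w_0$, the Dvoretzky--Kiefer--Wolfowitz inequality therefore gives $\Prob(\Omega^c)\leq Ce^{-cm}$. This proves the last assertion.

Let $\Delta=K^+-K^-$. Consider integers $\nu$ and $h\geq1$ with $t-\eta\leq a_{\nu-h}\leq a_\nu\leq t+\eta$. The event $K^+=\nu$ is determined by the indices $i\geq3$ with $p_i>a_\nu+w$ and by these $p_i$. Since $\nu<m$ and $\nu$ is maximal, the event implies $N(a_\nu+w)=\nu-2$. Given the event, these $\nu-2$ points are independent with law $F$ conditioned on $[0,a_\nu+w]$. The number $B$ of them that exceed $a_{\nu-h}-w$ is binomial, with mean at most
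$$
\frac{ma_\nu}{\alpha}\cdot\frac{f(t-2\eta)(\alpha h/m+2w)}{F(t-\eta)}\leq\gamma(h+2mw/\alpha).
$$
If $\Delta>h$, then $N(a_{\nu-h}-w)<\nu-h$, so $B\geq h-1$. Chernoff's bound and summation over $\nu$ give $\Prob(\Omega,\Delta>h)\leq e^{-ch}$ for $h\geq C(1+mw)$. As $\Delta\leq m$ always,
\begin{equation}
\label{eq:Delta}
\E\Delta^2\leq C(1+mw)^2 .
\end{equation}
This proves the third moment bound.

Let $J$ be the union of the intervals $[a_\nu-w,a_\nu+w]$ over $\max(1,K^-)\leq\nu\leq K^+$, and let $F(J)$ be its probability under $F$. The set $J$ is independent of $(p_1,p_2)$. Hence
$$\Prob(1\in\cC(w))\leq\E F(J),\qquad\Prob(1,2\in\cC(w))\leq\E\{F(J)^2\}.$$
By symmetry it remains to show that $\E\{F(J)^2\}\leq Cw^2$. On $\Omega$,
$$F(J)\leq f(t-2\eta)\{2w+\Delta\min(2w,\alpha/m)\},$$
and (\ref{eq:Delta}) gives a contribution of at most $Cw^2$. Outside $\Omega$ we use $F(J)\leq4m^2w/\alpha$. This is trivial if $w\geq\alpha/(2m)$, and otherwise it follows from $f(x)\leq1/x$. The contribution is at most $Cm^4e^{-cm}w^2\leq Cw^2$.
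\end{proof}

We say that a \emph{miss} occurs in round $j$ if one of the new intervals does not contain its $p_i$. By Hoeffding's inequality this has conditional probability at most $\delta_j$. Note that $\sum_j\delta_j\leq\beta$. Let $\bar n_j=|\cC(2^{1-j})|$ and
$$
Q=\sum_{j=1}^L\bar n_j\bigl\lceil2\cdot4^j\log(2\bar n_j/\delta_j)\bigr\rceil ,
$$
where terms with $\bar n_j=0$ are zero. The quantity $Q$ is a function of $p$.

\begin{lemma}
\label{le:rounds}
Suppose that rounds $1,\dots,j$ are completed without a miss, and let $w=2^{-j}$. Then, after round $j$, we have $R(p+w)\leq R^-\leq R^+\leq R(p-w)$, and all active hypotheses lie in $\cC(w)$. In particular, without a miss the rounds need at most $Q$ draws. Furthermore,
\begin{equation}
\label{eq:cost}
\E Q\leq Cm2^L\log\bigl\{(2+m2^{-L})/\beta\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The intervals and the range $[R^-,R^+]$ only shrink, so an inactive hypothesis stays inactive. Let $\nu\geq1$ belong to the range as it was before round $j$. After the round, each interval either has length at most $w$ or does not satisfy $\lo_i\leq a_\nu<\up_i$. In both cases,
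$$
\lo_i\leq a_\nu\ \Rightarrow\ p_i-w\leq a_\nu,\qquad\text{and}\qquad p_i+w\leq a_\nu\ \Rightarrow\ \up_i\leq a_\nu .
$$
The first implication with $\nu=R^+$ gives $R^+\leq R(p-w)$; this is trivial if $R^+=0$. Since $R(p+w)\leq R(p)$, the number $R(p+w)$ is either at most the old value of $R^-$ or a positive member of the old range. In the latter case the second implication gives $R^-\geq R(p+w)$. An active hypothesis has an interval of length at most $w$, so it lies in $\cC(w)$. As $\bar n_1=m$, we get $n_j\leq\bar n_j$ in every round that is not preceded by a miss.

For integers $n\geq1$ and $\mu>0$ we have $\log n\leq\log(1+\mu)+(n-1)/\mu$. With $\mu=m2^{-j}$, Lemma \ref{le:bh} gives $\E(\bar n_j\log\bar n_j)\leq C\mu\{1+\log(1+\mu)\}$. Therefore
$$
\E Q\leq C\sum_{j=1}^Lm2^j\bigl\{1+L-j+\log(1/\beta)+\log(1+m2^{-L})\bigr\},
$$
which implies (\ref{eq:cost}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
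We begin with (c). Take $\beta=1/2$ and $T_1=4^L$, and suppose that $\theta=m2^{-L}\leq1$. The first miss occurs in round $j$ with probability at most $\delta_j\Prob(\bar n_j\geq1)\leq C4^{j-L}m2^{-j}$. The sum over $j$ is at most $C\theta$. By (\ref{eq:cost}) and Lemma \ref{le:bh}, the events $Q>T_1$ and $\cC(2^{-L})\neq\emptyset$ also have probability at most $C\theta$. Outside these three events, $\BH(p)$ is reported. Moreover,
$$\E(\tau)\leq\E Q+C\theta T_1\leq Cm^2/\theta.$$
Choosing $L$ so that $\theta$ is a small multiple of $\rho$ proves (c).

For (a) and (b), let $\theta=m/\sqrt T\to0$. Let $L$ be the smallest integer with $m2^{-L}\leq\theta^{3/4}$, and put
$$\beta=\theta^2,\qquad T_1=\lceil\theta^{1/8}T\rceil,\qquad T_2=T-T_1 .$$
Let $m$ be so large that $2^{-L}<\alpha/(2m)$ and, in (b), that $\beta<\epsilon/2$. The safe version reports a wrong list only after a miss or a wrong final decision. For every $p$ this has probability at most $\beta+(\epsilon-\beta)=\epsilon$.

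Call $p$ \emph{regular} if $Q\leq T_1$ and $|\cC(2^{-L})|\leq1$. By (\ref{eq:cost}) and Lemma \ref{le:bh}, $p$ fails to be regular with probability at most
$$C\theta^{9/8}\log(1/\theta)+C\theta^{3/2}=o(\theta).$$
Suppose that $p$ is regular and no miss occurs. Then the algorithm either reports $\BH(p)$ in step 2, or reaches step 3 with the only element $i$ of $\cC(2^{-L})$.

In step 3 we have $a=t_i$. Indeed, if $a\neq a_{R^+}$, then no interval satisfies (\ref{eq:active}) with $\nu=R^+$. This implies $R^-=R^+$, and then no hypothesis is active. So $a=a_{R^+}$. Replacing $p_i$ by $\lo_i$ makes $R(p)$ equal to $R^+$. Lowering $p_i$ further to $0$ changes no count at a critical value $a_\nu\geq a$. Hence $t_i=a$.

Let $e(x,a)$ be the probability that the final test at $a$ does not return the correct side when $p_i=x$. Put
$$e_i=e(p_i,t_i)\,\ind{|p_i-t_i|\leq2^{-L}}.$$
For regular $p$, the probability $u$ of reporting $\BH(p)$ satisfies $1-u\leq\beta+\max_ie_i$. Thus
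\begin{equation}
\label{eq:fail}
\Prob\bigl(\BH(p)\text{ is not reported}\bigr)\leq m\E e_1+o(\theta).
\end{equation}
In the plain version, for regular $p$ and without a miss, the report is one of two lists determined by $p$. One is $\BH(p)$, and the other results from moving $p_i$ just across $t_i$. Hence $r_0\leq2u(1-u)+2\beta$. Let $\chi(e)=2e(1-e)$ for $e\leq1/2$ and $\chi(e)=1/2$ otherwise. This function is non-decreasing and $2$-Lipschitz, so $r_0\leq\sum_i\chi(e_i)+4\beta$. Thus
\begin{equation}
\label{eq:disagree}
\rho_0\leq m\E\chi(e_1)+o(\theta).
\end{equation}

It remains to evaluate the expectations. Put $z=0$ for the plain version. Chebyshev's inequality gives $e(x,a)\leq\min\{1,C/(T(x-a)^2)\}$. If $a\to t$, the central limit theorem gives, for each $y\neq0$,
$$e\bigl(a+y\sigma(t)/\sqrt T,\,a\bigr)\to\Phi(z-|y|).$$
Condition on $t_1$ and integrate over the independent variable $p_1$. The conditional mean of $e_1$ is at most $C/\sqrt T$ when $t_1$ is near $t$. It is always at most $Cm/\sqrt T$, because $f\leq2m/\alpha$ on the range of integration. By the last assertion of Lemma \ref{le:bh}, values of $t_1$ outside any fixed neighbourhood of $t$ are therefore negligible. Dominated convergence now gives
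\begin{align*}
\limsup\sqrt T\,\E e_1&\leq f(t)\sigma(t)\int\Phi(z-|y|)\,dy=2f(t)\sigma(t)\E(Z+z)_+,\\
\limsup\sqrt T\,\E\chi(e_1)&\leq f(t)\sigma(t)\int2\Phi(1-\Phi)=2f(t)\sigma(t)/\sqrt\pi ,
\end{align*}
the second line for the plain version. With (\ref{eq:fail}) and (\ref{eq:disagree}), this proves the upper bounds in (a) and (b) and shows that $\Prob(\hat D=\BH(p))\to1$. In particular the plain version is competitive. The matching lower bounds follow from Theorem \ref{th:sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Banihashem et~al.(2026)]{banihashem}
Banihashem, K., Bateni, M., Esfandiari, H., Goudarzi, S., and Hajiaghayi, M. (2026). Replicable composition. arXiv:2604.10423.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Statist. Soc. B}, 57:289--300.

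\bibitem[Bolthausen(1982)]{bolthausen}
Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.}, 10:672--688.

\bibitem[Bun et~al.(2023)]{bun23}
Bun, M., Gaboardi, M., Hopkins, M., Impagliazzo, R., Lei, R., Pitassi, T., Sivakumar, S., and Sorrell, J. (2023). Stability is stable: connections between replicability, privacy, and adaptive generalization. In \emph{STOC}.

\bibitem[Bun et~al.(2017)]{bsu}
Bun, M., Steinke, T., and Ullman, J. (2017). Make up your mind: the price of online queries in differential privacy. In \emph{SODA}.

\bibitem[Chen et~al.(2026)]{chen}
Chen, M., Bastan, A., Pavan, A., and Vinodchandran, N.~V. (2026). The price of list replicability: tight bounds for bias estimation. arXiv:2611.04532.

\bibitem[Fischer et~al.(2024)]{fischer}
Fischer, L., Barry, T., and Ramdas, A. (2024). Multiple testing with anytime-valid Monte Carlo $p$-values. arXiv:2404.15586.

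\bibitem[Gandy(2009)]{gandy}
Gandy, A. (2009). Sequential implementation of Monte Carlo tests with uniformly bounded resampling risk. \emph{J. Amer. Statist. Assoc.}, 104:1504--1511. arXiv:math/0612488.

\bibitem[Gandy and Hahn(2014)]{gh14}
Gandy, A. and Hahn, G. (2014). MMCTest: a safe algorithm for implementing multiple Monte Carlo tests. \emph{Scand. J. Statist.}, 41:1083--1101.

\bibitem[Gandy and Hahn(2016)]{gh16}
Gandy, A. and Hahn, G. (2016). A framework for Monte Carlo based multiple testing. \emph{Scand. J. Statist.}, 43:1046--1063.

\bibitem[Genovese and Wasserman(2002)]{gw}
Genovese, C. and Wasserman, L. (2002). Operating characteristics and extensions of the false discovery rate procedure. \emph{J. R. Statist. Soc. B}, 64:499--517.

\bibitem[Gill and Levit(1995)]{gill}
Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.

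\bibitem[Gleser(1996)]{gleser}
Gleser, L.~J. (1996). Comment on ``Bootstrap confidence intervals'' by T.~J. DiCiccio and B.~Efron. \emph{Statist. Sci.}, 11:219--221.

\bibitem[Hahn(2018)]{hahn}
Hahn, G. (2018). On the expected runtime of multiple testing algorithms with bounded error. arXiv:1807.10801.

\bibitem[Hopkins et~al.(2024)]{hopkins}
Hopkins, M., Impagliazzo, R., Kane, D., Liu, S., and Ye, C. (2024). Replicability in high dimensional statistics. In \emph{FOCS}. arXiv:2406.02628.

\bibitem[Impagliazzo et~al.(2022)]{ilps}
Impagliazzo, R., Lei, R., Pitassi, T., and Sorrell, J. (2022). Reproducibility in learning. In \emph{STOC}.

\bibitem[Karbasi et~al.(2023)]{karbasi}
Karbasi, A., Velegkas, G., Yang, L.~F., and Zhou, F. (2023). Replicability in reinforcement learning. In \emph{NeurIPS}. arXiv:2305.19562.

\bibitem[O'Donnell and Servedio(2007)]{os}
O'Donnell, R. and Servedio, R.~A. (2007). Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.}, 37:827--844.

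\bibitem[Salman et~al.(2019)]{salman}
Salman, H., Yang, G., Li, J., Zhang, P., Zhang, H., Razenshteyn, I., and Bubeck, S. (2019). Provably robust deep learning via adversarially trained smoothed classifiers. In \emph{NeurIPS}.

\bibitem[Zhang et~al.(2019)]{zhang}
Zhang, M.~J., Zou, J., and Tse, D. (2019). Adaptive Monte Carlo multiple testing via multi-armed bandits. In \emph{ICML}. arXiv:1902.00197.

\end{thebibliography}

\end{document}
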